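# Chaotic Oscillations of a Bose Condensed Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the large amplitude shape oscillations of a Bose-condensed gas in a static harmonic trap, described by the exact parabolic solutions of superfluid hydrodynamics. Numerical work has long indicated that these oscillations can be chaotic. We prove that chaotic motions exist at every sufficiently high energy, in all traps outside an explicit countable set of shapes. With axial symmetry, the only traps left out are those where one frequency is an integer multiple of the other. We derive the high energy limit of the dynamics in closed form and obtain an explicit lower bound for the topological entropy. The results are applied to the Jila and MIT traps.

&nbsp;

Shape oscillations were among the first dynamic properties of trapped condensates to be measured, both at Jila [1] and at MIT [2]. Later experiments showed that the modes exchange energy when they are strongly excited [3]. This raises the question of what becomes of the motion when the amplitude is too large for a description in terms of normal modes.

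For repulsive forces, zero temperature and a large number of atoms, the Gross-Pitaevskii equation reduces to the hydrodynamic equations [4]

$$\partial_t\rho+\nabla\cdot(\rho{\bf v})=0,\qquad m\,\partial_t{\bf v}+\nabla\left(V_{ext}+g\rho+\tfrac12mv^2\right)=0, \tag{1}$$

with $V_{ext}=(m/2)\sum_i\omega_i^2r_i^2$. Dalfovo, Minniti, Stringari and Pitaevskii [5] pointed out that these equations have the exact solutions

$$\rho=\frac{1}{g\,b_xb_yb_z}\Big(\mu-\frac m2\sum_i\frac{\omega_i^2r_i^2}{b_i^2}\Big)_+,\qquad v_i=\frac{\dot b_i}{b_i}\,r_i. \tag{2}$$

Here $\mu$ is the equilibrium chemical potential, and the widths $b_i>0$ obey

$$\ddot b_i+\omega_i^2b_i=\frac{\omega_i^2}{b_i\,b_xb_yb_z}. \tag{3}$$

The energy per particle is $(2\mu/7)E$, where

$$E=\frac12\sum_i\Big(\frac{\dot b_i^2}{\omega_i^2}+b_i^2\Big)+\frac1{b_xb_yb_z}\ \ge\ \frac52 . \tag{4}$$

Equations (3) were first obtained by scaling arguments [6,7], and they remain a standard tool [8]. In Ref. [5] they were integrated numerically to find the dependence of the frequencies on the amplitude. Frequency shifts and resonances were then calculated perturbatively [9]. Stochastic behavior at large amplitude was reported by Kagan, Surkov and Shlyapnikov [7] and explored in Refs. [9,10], but the evidence is numerical. Related ellipsoidal flows have been studied numerically [11], and there are theorems on the nonintegrability of self-gravitating liquid ellipsoids [12] and on chaos under periodic forcing [13]. We know of no proof of chaos for Eqs. (3).

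In the present paper we give such a proof, and we describe the chaotic motions explicitly. Through (2), they are exact solutions of the hydrodynamic equations in a time-independent trap.

Let $\Omega$ be the largest trap frequency. We call a width *stiff* if its trap frequency is $\Omega$, and *soft* otherwise. In an axially symmetric trap, with $\lambda=\omega_z/\omega_\perp$, we consider motions with $b_x=b_y$ and count these as one width of multiplicity two. Denoting the multiplicities of the stiff and soft widths by $k$ and $k_j$, one has three geometries:

- a cigar ($\lambda<1$), with $k=2$ and $k_1=1$;
- a disk ($\lambda>1$), with $k=1$ and $k_1=2$;
- a triaxial trap, with $k=k_1=k_2=1$.

For each soft width we put $\nu_j=\Omega/\omega_j>1$.

We call a trap *exceptional* if it is spherical, or if all the $\nu_j$ are rational and one of them is an integer. There are only countably many exceptional shapes. In any other trap we number the soft widths so that $\nu_1$ is not an integer and, in the triaxial case, either $\nu_1$ is irrational or $\nu_2$ is not an integer.

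A minimum of the stiff width will be called a *compression*. In the motions constructed below, compressions are separated by times close to $\pi/\Omega$. Between two of them the first soft width behaves in one of two ways. Either it stays comparable with its initial value, or it collapses to a fraction of that value which vanishes as $E\to\infty$, and then rebounds. Writing 0 in the first case and 1 in the second, we obtain the *record* of the motion.

Let us introduce the integers

$$p=\lceil\nu_1\rceil\ge2,\qquad \ell=\lceil 1/(p-\nu_1)\rceil\ge2,$$

where $\lceil\cdot\rceil$ means rounding up, and the two blocks of symbols

$${\sf A}=0^p,\qquad {\sf B}=(0^{p-1}1)^{\ell-1}\,0^{p-1}, \tag{5}$$

where powers denote repetition. Their lengths are $p$ and $\ell p-1$. Our result is the following.

*For every trap which is not exceptional there is an energy $E_0$ such that, for each $E>E_0$, every doubly infinite string of blocks ${\sf A}$ and ${\sf B}$ is the record of a solution of (3) with energy $E$. The topological entropy $h_{top}(E)$ of the flow on the energy surface is positive, and*

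$$\liminf_{E\to\infty}h_{top}(E)\ \ge\ \frac\Omega\pi\ln\Lambda,\qquad\text{where}\qquad \Lambda^{-p}+\Lambda^{-(\ell p-1)}=1,\quad \Lambda>1. \tag{6}$$

The proof has four steps. We first reduce (3), for $E\to\infty$, to a recurrence. We then bound its solutions, count them by a topological degree, and finally return to finite energy. Throughout, $c$ and $C$ denote positive constants.

In order to find the high energy limit we measure time in units of $1/\Omega$, so that $\omega_j=1/\nu_j<1$. We write the stiff width as $RX$ and the soft ones as $R\epsilon\,\omega_ju_j$, with $R^2=2E/k$. Equations (3) and (4) become

$$\ddot X+X=\epsilon^2P/X,\qquad \ddot u_j+\omega_j^2u_j=P/u_j, \tag{7}$$

$$\dot X^2+X^2+\frac{2\epsilon^2}{k}H=1,\qquad H=P+\frac12\sum_jk_j(\dot u_j^2+\omega_j^2u_j^2), \tag{8}$$

where

$$P=\frac{\sigma W}{X^k},\qquad W=\prod_ju_j^{-k_j},\qquad \frac1\sigma=R^5\epsilon^{5-k}\prod_j\omega_j^{k_j}.$$

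We fix $\epsilon$ by requiring $\sigma=\epsilon^2$ for $k=2$, and $\sigma=1/\ln(1/\epsilon)$ for $k=1$. Both $\epsilon$ and $\sigma$ then vanish as $E\to\infty$.

Let $(u,\dot u)$ lie in a compact set with all $u_j>0$. For small $\epsilon$, Eq. (8) with $\dot X=0$ has exactly one root $X<1/2$, and there $\ddot X>0$. The values $(u,v)$ of $(u,\dot u)$ therefore label the compressions. Define

$$I(u)=\pi\sqrt W\quad(k=2),\qquad I(u)=4W\quad(k=1),$$

and the free oscillations

$$\bar u_j(t)=u_j\cos\omega_jt+\Big(v_j+\frac{I(u)}{2u_j}\Big)\frac{\sin\omega_jt}{\omega_j}.$$

We call $(u,v)$ *regular* if $\bar u_j(\pi)\neq0$ for all $j$ and at most one of the $\bar u_j$ has a zero in $[0,\pi]$. This is an open condition.

We claim that, uniformly on compact sets of regular points, the next compression occurs after a time $\pi+o(1)$, and that $u_j(t)=|\bar u_j(t)|+o(1)$ in between. Moreover, the new compression has coordinates

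$$u_j'=|\bar u_j(\pi)|+o(1),\qquad v_j'=\frac{d|\bar u_j|}{dt}(\pi)+\frac{I(u')}{2u'_j}+o(1). \tag{9}$$

It suffices to prove this along a sequence $\epsilon\to0$ with convergent initial data. We fix a small $h>0$ and treat the stages $X\le h$ and $X\ge h$ separately.

Consider first a passage through $X\le h$, with $(u,\dot u)$ initially in a fixed compact set, and put $d=(\epsilon^2\sigma)^{1/k}$. As long as each $u_j$ stays within a factor two of its initial value and $|\dot u|\le\epsilon^{-1/2}$, one has

$$\dot X^2=1-X^2-\frac{2W}k\Big(\frac dX\Big)^k+O(\epsilon),\qquad \ddot X=-X+\frac{Wd^k}{X^{k+1}}. \tag{10}$$

Hence $X\ge cd$, while $|\dot X|\ge1/2$ for $X\ge Cd$ and $\ddot X\ge c/d$ for $X\le Cd$. The passage thus contains a single minimum, lasts a time $O(h)$, and spends a time $O(d)$ in $X\le Cd$. This inner part contributes $O(d/\epsilon^2)$ to $\int P\,dt$, and the rest contributes at most $C\sigma\int_{Cd}^hX^{-k}dX$. Both terms are bounded independently of $h$ and $\epsilon$. By (7), $\dot u$ stays bounded and $u$ changes by $O(h)$. The two provisos made before (10) are therefore never violated.

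We next evaluate $\int P\,dt$ over either half of the passage, splitting it at $X=Dd$ with $D$ large.

For $k=2$ one has $d=\epsilon^2$. Counting time from the minimum, Eqs. (10) show that $X/d$ converges to $[W+(t/d)^2]^{1/2}$ on bounded intervals of $t/d$. The region $X\ge Dd$ contributes $O(1/D)$. The integral therefore tends to $\int_0^\infty W\,ds/(W+s^2)=\pi\sqrt W/2$.

For $k=1$ the region $X\le Dd$ contributes $O(\sigma)$. Outside it, $|\dot X|=1+O(h^2+1/D+\epsilon)$. The integral is then $\sigma W\ln(h/Dd)\,[1+O(h+1/D)]$, and $\sigma\ln(h/Dd)\to2$.

In both cases, letting $D\to\infty$, each half of the passage increases $\dot u_j$ by $I/2u_j+O(h)+o(1)$.

Consider now the flight through $X\ge h$, where constants may depend on $h$. From (7) one finds $\dot H=-kP\dot X/X$. Since $|\dot X|\le1$ and $P\le H$, the energy $H$ is bounded on bounded time intervals. It follows that $\ddot X+X=O(\epsilon^2)$. Thus $X$ has no minimum during the flight, and it returns to $h$ after a time $\pi-2\arcsin h+o(1)$.

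Integration of (7) shows that each $\int(P/u_j)\,dt$ is bounded. Separating the times at which some $u_j$ is smaller than a number $\delta$, we obtain

$$\int P\,dt\le C\delta+C\sigma\delta^{k-3}.$$

As $\delta$ is arbitrary, $\int P\,dt\to0$, and $H$ is conserved in the limit. The functions $u_j$ are uniformly Lipschitz and satisfy $\ddot u_j\ge-C$. Along a subsequence they therefore converge uniformly, and their derivatives converge almost everywhere.

Wherever the limit of $u_j$ is positive, the force $P/u_j$ has a vanishing integral. There the limit is a free oscillation, and the derivatives converge locally uniformly. By regularity, for small $h$ at most one component reaches zero. The other one, if present, conserves its own energy. The component which reaches zero then has $\dot u_j^2+\omega_j^2u_j^2$ equal to a positive constant almost everywhere. Near the zero its velocity is bounded away from zero and, since $\ddot u_j\ge-C$, can only jump upwards. It is therefore reflected elastically, as in other soft impact problems [14].

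Joining the stages, and letting $\epsilon\to0$ and then $h\to0$, proves the claim. The map from one compression to the next is continuous, because $\ddot X>0$ at the compressions.

The reflections are conveniently removed by attaching a sign to each soft width and reversing it at every collapse. Let $w_n^j$ be the signed value of $u_j$ at the $n$-th compression. In the limit (9) the signed width is a free oscillator which receives the kick $I/w_n^j$ at time $n\pi$. With $\theta_j=\pi/\nu_j\in(0,\pi)$, this gives

$$w^j_{n+1}+w^j_{n-1}-2\cos\theta_j\,w^j_n=\frac{\sin\theta_j}{\omega_j}\,\frac{I}{w_n^j}.$$

After rescaling each $w^j$ by a positive constant we arrive at

$$(Lw^j)_n\equiv w^j_{n+1}+w^j_{n-1}-2\cos\theta_j\,w^j_n=f_n^j,\qquad f_n^j=\frac{\kappa_n}{w_n^j},\qquad \kappa_n=\prod_j|w^j_n|^{-k_j/k}. \tag{11}$$

For axial symmetry the force is $f=\mathrm{sgn}(w)|w|^{-\gamma}$, with $\gamma=3/2$ for a cigar and $\gamma=3$ for a disk. For a triaxial trap $\kappa=1/|w^1w^2|$.

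Maps with singular kicks of this kind appear in Refs. [15,16]. The idea of following real curves through the poles of a map, which we use below, is familiar from the study of birational maps [17]. We need no result from these works.

We now turn to the bounds on the solutions of (11). We consider bounded solutions on a finite or infinite interval of integers with at least $\max_j\nu_j$ sites, and set $w=0$ outside the interval. A solution is called *allowed* if every maximal run of equal signs of $w^1$ has at least $p$ sites and, in the triaxial case, $w^2>0$. We will show that there are $M>1$ and $\delta>0$ such that all allowed solutions satisfy

$$1/M<|w_n^j|<M, \tag{12}$$

even if the angles $\theta_j$ are replaced by any $\theta'_j\in[\theta_j,\theta_j+\delta]$.

For a component $w$ put $Q=\sup|w_n|$, and let $K=\sup\kappa_n$. Equation (11) gives $|f_n|\le4Q$. Upper bounds on the components then imply $\kappa_n\ge c$ and $|w_n|\ge c/4Q$, so only the upper bound in (12) needs proof.

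Take a sequence of allowed solutions with $\theta'_j\downarrow\theta_j$, and suppose that $K/Q^2\to0$ for one component. Shift the index so that $|w_0|\ge Q/2$, and extract a subsequence along which the signs and the ratios $w_n/Q$ converge. The limit $\hat w$ satisfies $(L\hat w)_n=0$ wherever $\hat w_n\ne0$. It is thus a sinusoid of half period $\nu$ on the maximal interval around $0$ on which it does not vanish.

This interval is finite. Indeed a sinusoid cannot stay positive, and its runs have mean length $\nu$, which for the first component is smaller than $p$. After another shift the interval is $0<n<q$, where

$$\hat w_n\propto\sin n\theta,\qquad \sin q\theta=0 .$$

This is impossible if $\nu$ is irrational. For the positive component $w^2$ it is also impossible if $\nu_2$ is not an integer. In these cases we call the component *nonresonant*, and we conclude that

$$Q^2\le CK. \tag{13}$$

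In the remaining cases we look at the end sites $0$ and $q$. For the first component, $q\ge2\nu_1>p$. The first run of $\sin n\theta$ consists of only the $p-1$ sites $1,\dots,p-1$. Since the solution is allowed, site $0$ belongs to its interval and has the sign of site $1$. By symmetry, site $q$ has the sign of site $q-1$. For the second component $q=\nu_2$, so at least one end site belongs to the interval, and $w_0,w_q\ge0$.

Choose the overall sign so that $w_1>0$. Summation by parts gives

$$\sum_{n=1}^{q-1}f_n\sin n\theta'=w_0\sin\theta'+w_q\sin(q-1)\theta'-w_{q-1}\sin q\theta' .$$

All three terms on the right are nonnegative, the last one because $\theta'\ge\theta$. Hence there is an end site $e$, belonging to the interval, for which

$$|w_e|\le C\max_{0<n<q}|f_n|,\qquad\text{while}\qquad |w_n|\ge cQ\quad(0<n<q). \tag{14}$$

Suppose now that the upper bound in (12) fails for every $M$ and $\delta$. There is then a sequence of allowed solutions of diverging size, with $\theta'_j\downarrow\theta_j$.

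With axial symmetry, $|f_n|\le4Q$ gives $|w_n|\ge(4Q)^{-1/\gamma}$. Hence $K\le(4Q)^{1-1/\gamma}=o(Q^2)$. This contradicts (13) in the nonresonant case. Otherwise (14) gives $(4Q)^{-1/\gamma}\le CQ^{-\gamma}$, which is impossible for large $Q$ because $\gamma>1$.

In a triaxial trap which is not exceptional, at least one component is nonresonant. We mark it with a prime and leave the other unmarked. From $\kappa_n^3=|f_nf_n'|\le16QQ'$ and (13) we get

$$Q'\le CQ^{1/5},\qquad K\le CQ^{2/5}. \tag{15}$$

Thus $Q\to\infty$ and $K/Q^2\to0$, so the unmarked component must be resonant and obey (14). At the end site, $|f_e|\le4Q$ gives $|w_e|\ge(4QQ')^{-1/2}$. At the inner sites, $|f'_n|\le4Q'$ gives $|f_n|\le2Q'^{1/2}|w_n|^{-3/2}$. Inserting these estimates in (14) we find $Q\le CQ'$, in contradiction with (15). This proves (12).

We next show that the recurrence has solutions with the records (5). Take a finite string of at least two blocks, beginning and ending with ${\sf A}$, of total length $S$. It prescribes signs $s_0=+,s_1,\dots,s_S$, the $n$-th symbol being 1 when $s_n\ne s_{n-1}$. All runs among the sites $1,\dots,S-1$ have length at least $p$. We look for solutions of (11) on these sites, with $w_0=w_S=0$, with $w^1$ having the prescribed signs, and with $w^2>0$. We will prove that the Brouwer degree of $Lw-f$ on the box $\mathcal B$ defined by these signs and by (12) is $\pm1$. In the triaxial case we require $S$ to be a multiple of $\lceil\nu_2\rceil$, which can be arranged by repeating the string.

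By (12), the degree is unchanged if the angles are slightly increased. We may therefore assume that all the $\nu_j$ are irrational, without changing $p$, $\ell$ or $\lceil\nu_2\rceil$.

We then replace $\kappa_n$ by $\kappa_n^\tau$ and let $\tau$ decrease from 1 to 0. The derivation of (13) did not use the form of $\kappa_n$, so (13) holds for every component, uniformly in $\tau$, with $K=\max\kappa_n^\tau$. At a site where this maximum is attained, $|w^j_n|\ge K/4Q_j\ge c\sqrt K$. Therefore

$$K\le(c\sqrt K)^{-\tau\sum_jk_j/k}.$$

This bounds $K$, hence the $Q_j$, and hence also the $1/|w_n^j|$. The solutions remain in a compact subset of the orthant defined by the signs, and the degree is preserved. At $\tau=0$ the components decouple, and the degree is the product of the degrees for the scalar equations

$$G_n\equiv(Lw)_n-1/w_n=0. \tag{16}$$

Let us solve (16) forward from $w_0=0$ and $w_1=\zeta>0$. Each $w_n$ is a rational function of $\zeta$. The set $\mathcal C_n$ of those $\zeta$ for which $w_1,\dots,w_n$ have the prescribed signs is thus a finite union of open intervals.

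We give a label to every end of these intervals, regarded as a one-sided limit. The end $\zeta\to\infty$ has label $0$. Any other end has label $a\ge1$, where $w_a$ is the first term which tends to zero there. At an end with label $a$ the term $w_{a+1}$ diverges with sign $s_a$, and by induction

$$w_n\sim w_{a+1}\,\frac{\sin(n-a)\theta}{\sin\theta}\qquad(n>a).$$

The label therefore *predicts* all the later signs: they change exactly at the sites $a+\lceil i\nu\rceil$, $i=1,2,\dots$

Define the weight of a label as the number of right ends minus the number of left ends which carry it. The weights add up to zero. In passing from $\mathcal C_{n-1}$ to $\mathcal C_n$, the ends with a given label all survive if their prediction is $s_n$, and all disappear otherwise. Every new end has label $n$.

Suppose that only two labels have nonzero weight, equal to $+1$ and $-1$, and call them active. If both predict $s_n$, they remain the active labels. If only one does, the other is replaced by the label $n$, which inherits its weight.

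In $\mathcal C_1=(0,\infty)$ the active labels are $0$ and $1$. Assume inductively that a block begins at site $a$, and that the active labels of $\mathcal C_{a+1}$ are $a$ and $a+1$. Their predictions first differ at site $a+p$, where label $a$ predicts a change of sign.

If the block is ${\sf A}$, the sign does not change there, and label $a$ is replaced by $a+p$. At the next site label $a+1$ predicts a change, which does not occur since every block begins with 0. The active labels become $a+p$ and $a+p+1$.

If the block is ${\sf B}$, the sign does change, and the active labels become $a$ and $a+p$. By the definition of $\ell$,

$$\lceil i\nu\rceil=ip\quad(1\le i<\ell),\qquad \lceil\ell\nu\rceil=\ell p-1 .$$

Both labels thus agree with ${\sf B}$ up to site $a+\ell p-2$. Label $a$ predicts a change at $a+\ell p-1$, and label $a+p$ predicts one at $a+\ell p$. Neither occurs, so the active labels become $a+\ell p-1$ and $a+\ell p$.

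In both cases the inductive assumption is restored for the next block. Since the last block is ${\sf A}$, the two active labels of $\mathcal C_{S-1}$ predict opposite signs for $w_S$. Summing over the intervals of $\mathcal C_{S-1}$, the degree of the function $w_S(\zeta)$ is half the sum of the weights multiplied by the predicted signs. It is therefore $\pm1$.

The change of variables $(w_1,\dots,w_{S-1})\mapsto(w_1,G_1,\dots,G_{S-2})$ is one-to-one and has unit Jacobian. Where $G_1=\dots=G_{S-2}=0$, one has $G_{S-1}=-w_S(\zeta)$. The degree of (16) is consequently $\pm1$ as well. The same argument applies to $w^2$, with a string made only of blocks $0^{\lceil\nu_2\rceil}$. This completes the calculation of the degree on $\mathcal B$.

It remains to return to finite energy. We use the stability of the degree under continuous perturbations, as in the method of covering relations [18].

There is a number $\eta>0$, *independent of the string*, such that no point on the boundary of $\mathcal B$ satisfies all the equations (11) with errors at most $2\eta$. Otherwise we could take errors tending to zero, shift to the origin a site where the boundary is reached, and extract a limit. This limit would be an allowed solution violating (12). We take $\eta<1/2M$.

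As coordinates of a compression we now use the pair $(w,w^+)$, formed by the signed and rescaled values of $u$ and $\bar u(\pi)$. This is possible because $\sin\theta_j\neq0$. Let $\mathcal K$ be the compact set where all components of $w$ and $w^+$ have modulus in $[1/2M,2M]$ and, in the triaxial case, the second components are positive. A sinusoid of frequency $\omega_2<1$ which is positive at times $0$ and $\pi$ is positive in between, so all points of $\mathcal K$ are regular. By (9), the exact map between compressions has on $\mathcal K$ the form

$$(w,w^+)\mapsto\big(w^++e,\ \ 2\cos\theta\,w^+-w+f(w^+)+\tilde e\big).$$

The errors $e$ and $\tilde e$ are continuous, and all their components are smaller than $\eta$ in modulus once $E$ exceeds some $E_0$.

We seek an orbit whose $n$-th point is $(w_n+\xi_n,\,w_{n+1})$, for $1\le n\le S-2$, with $w\in\mathcal B$ and all components of $\xi_n$ in $(-\eta,\eta)$. These points lie in $\mathcal K$. They form an orbit if

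$$\xi_n=e,\qquad (Lw)_n-f_n=\tilde e-\xi_{n-1}\qquad(2\le n\le S-2), \tag{17}$$

where $e$ and $\tilde e$ are evaluated at the point $n-1$. We complete the system by $\xi_1=0$ and by the unperturbed equations (11) at $n=1$ and $n=S-1$.

Multiply the right hand sides of (17) by a factor decreasing from 1 to 0. No solution can have a component of $\xi_n$ equal to $\pm\eta$, because $|e|<\eta$. No solution can lie on the boundary of $\mathcal B$, by the choice of $\eta$. The degree is thus $\pm1$, and an exact orbit with the prescribed signs exists.

Any finite piece of an infinite string occurs in the interior of one of our finite strings, and $E_0$ does not depend on the string. Compactness of $\mathcal K$ therefore gives an orbit for every doubly infinite string.

The orbits which stay in $\mathcal K$ form a compact invariant set. On it the record is a continuous function, since each symbol is determined by the sign of $\bar u_1(\pi)$. The blocks ${\sf A}$ and ${\sf B}$ differ in their $p$-th symbol, so different strings starting at the same compression have different records. The number of records of length $n$ thus grows at least as $\Lambda^n$, up to a constant, with $\Lambda$ given in (6). The entropy of the map is then at least $\ln\Lambda$. Dividing by the largest return time, $\pi/\Omega+o(1)$, we obtain (6). This ends the proof.

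With axial symmetry one can say more. For $E>5/2$ the motions with $b_x=b_y$ form a smooth flow without equilibria on a closed three-dimensional energy surface. If such a flow has entropy $h_{top}>0$, it contains a hyperbolic horseshoe [19]. It also has at least $c\,e^{h_{top}T}/T$ periodic orbits of period at most $T$, for large $T$ [20]. These conclusions now hold at every energy above $E_0$, provided that neither $\lambda$ nor $1/\lambda$ is an integer.

Let us apply the result to the traps discussed in Ref. [5]. For the Jila trap, $\lambda=\sqrt8$ gives $p=3$ and $\ell=6$. The blocks are $000$ and $(001)^500$, and $\Lambda>1.09$. With $\omega_\perp=2\pi\times132$ Hz, the right hand side of (6) exceeds $64\ \mathrm{s}^{-1}$. For the MIT trap with $\lambda=0.056$ one has $\nu_1=125/7$, so that $p=18$, $\ell=7$, and the blocks have lengths 18 and 125. This is a resonant case, covered by the estimate (14). As a triaxial example, frequencies in the ratio $1:\sqrt2:2$ give the blocks $00$ and $010$, with $\Lambda>1.32$.

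The cigar deserves a further comment. It was noticed in Ref. [5] that for $\lambda\ll1$ the radial mode keeps the frequency $2\omega_\perp$ at any amplitude, owing to a hidden two-dimensional symmetry [21]. In the motions found here the radial compressions are indeed almost periodic, with period $\pi/\omega_\perp$. The axial width, however, equals $\lambda^{4/5}u_1$ and is kicked at each compression by an amount which does not vanish as $E\to\infty$. Its motion can be chaotic for arbitrarily small $\lambda$.

As a check on (11), we linearize it about its constant solution for the cigar. The phase advance $\phi$ per compression is given by $2\cos\phi=5\cos\pi\lambda-3$. For $\lambda\to0$ this reproduces the known frequency $\sqrt{5/2}\,\omega_z$ of the low-lying axial mode [4].

In conclusion, we have proved that the parabolic solutions of superfluid hydrodynamics include chaotic motions at all sufficiently high energies, in every harmonic trap outside an explicit countable set of shapes. The limit of a large number of atoms is taken first, as in Eqs. (1). Our argument gives no numerical value for $E_0$, and it does not show that the chaotic motions fill a positive volume of phase space. It also leaves open the exceptional traps, including the spherical one: when $\nu_1$ approaches an integer from below, the block ${\sf B}$ becomes infinitely long and the bound (6) tends to zero. A natural next problem is the stability of these motions against perturbations which do not preserve the parabolic profile.

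&nbsp;

[1] D. S. Jin, J. R. Ensher, M. R. Matthews, C. E. Wieman, and E. A. Cornell, Phys. Rev. Lett. **77**, 420 (1996).

[2] M.-O. Mewes *et al.*, Phys. Rev. Lett. **77**, 988 (1996).

[3] G. Hechenblaikner *et al.*, Phys. Rev. Lett. **85**, 692 (2000).

[4] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).

[5] F. Dalfovo, C. Minniti, S. Stringari, and L. Pitaevskii, Phys. Lett. A **227**, 259 (1997); cond-mat/9612175.

[6] Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996).

[7] Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A **54**, R1753 (1996); **55**, R18 (1997).

[8] D. C. Marinica *et al.*, arXiv:2609.13497.

[9] F. Dalfovo, C. Minniti, and L. P. Pitaevskii, Phys. Rev. A **56**, 4855 (1997).

[10] L. Salasnich, Phys. Lett. A **266**, 187 (2000); chao-dyn/9906034.

[11] A. V. Borisov, A. A. Kilin, and I. S. Mamaev, Regul. Chaotic Dyn. **14**, 179 (2009).

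[12] T. Combot, Regul. Chaotic Dyn. **18**, 497 (2013).

[13] D. Goldman and R. J. McCann, Nonlinearity **21**, 1455 (2008).

[14] M. Kloc and V. Rom-Kedar, SIAM J. Appl. Dyn. Syst. **13**, 1033 (2014).

[15] R. L. Devaney, Commun. Math. Phys. **80**, 465 (1981).

[16] J. Hietarinta and C. Viallet, Phys. Rev. Lett. **81**, 325 (1998).

[17] E. Bedford and J. Diller, Amer. J. Math. **127**, 595 (2005); math/0505062.

[18] P. Zgliczyński and M. Gidea, J. Differential Equations **202**, 32 (2004).

[19] A. Katok, Publ. Math. IHÉS **51**, 137 (1980); for flows, Z. Lian and L.-S. Young, J. Amer. Math. Soc. **25**, 637 (2012).

[20] Y. Lima and O. Sarig, J. Eur. Math. Soc. **21**, 199 (2019). The measure of maximal entropy required there exists for $C^\infty$ flows, by S. Newhouse, Ann. Math. **129**, 215 (1989).

[21] L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).
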